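\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Om}{\Omega}
\newcommand{\Ot}{\widetilde{\Omega}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\partial}
\newcommand{\D}{{\mathcal D}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\bu}{{\scriptscriptstyle\bullet}}
\newcommand{\ess}{{\rm ess}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof.}\ }
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}
\begin{document}
\title[Logarithmic comparison in arbitrary characteristic]{Logarithmic comparison for hyperplane arrangements in arbitrary characteristic}
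\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Over $\C$, the logarithmic forms of K.~Saito along a hyperplane arrangement compute the cohomology of the complement. This was conjectured by Terao and proved by Bath. We solve the corresponding problem in positive and mixed characteristic, where the comparison must be made with the logarithmic de Rham complex of a normal crossing model. For an indecomposable arrangement of $d$ hyperplanes and rank $n$ over a principal ideal domain, the comparison holds if and only if $(d-n)!$ is invertible. In characteristic $p$ this gives a Cartier isomorphism exactly when $p>d-n$, and the cohomology is then determined by the intersection lattice. No freeness or tameness is assumed. More generally, we give a necessary and sufficient condition for rank one twists with arbitrary residues. As applications, Saito's forms compute integral log crystalline cohomology and admit a Deligne--Illusie decomposition for divisors of arrangement type.
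\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bigskip\noindent
Let $R$ be a principal ideal domain, for instance a field, $\Z$, or the Witt ring of a perfect field. Put $S:=R[x_1,\dots,x_n]$ and $\Om^\bu:=\Om^\bu_{S/R}$, graded by $\deg x_i=\deg dx_i=1$. An {\it arrangement} over $R$ is a finite set $A\subset S_1$ of nonzero, pairwise independent linear forms such that every subset of $A$ spans a direct summand of $S_1$. Over a field this is a reduced central hyperplane arrangement. In general it is a family of such arrangements with constant intersection lattice. Set $f:=\prod_{\al\in A}\al$ and $\om_\al:=d\al/\al$. Residues $\la=(\la_\al)\in R^A$ define the differential
$$\na_\la:=d+\textstyle\sum_{\al\in A}\la_\al\,\om_\al\wedge$$
on $\Om^\bu(*A):=\Om^\bu[1/f]$. A form $\om$ is {\it logarithmic} in the sense of K.~Saito \cite{SaK} if $f\om$ and $f\,d\om$ have no poles. These forms make up a subcomplex
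$$\bigl(\Om^\bu(A),\na_\la\bigr)\into\bigl(\Om^\bu(*A),\na_\la\bigr).\leqno(1)$$

For $R=\C$ and $\la=0$, Terao \cite{Te} conjectured that (1) is a quasi-isomorphism. This was shown for free arrangements in \cite{CNM}, for tame ones in \cite{WY}, and in general by Bath \cite{Ba}, who also gave sufficient conditions in the twisted case. A second proof, of a stronger statement about $\D$-modules, is due to Bath and M.~Saito \cite{BaSa}. All these results concern characteristic zero.

We are interested in the same problem when the integers are not all invertible. The target of (1) is then too large, already for one point on a line. The complex which carries the Cartier isomorphism and computes log crystalline cohomology is the logarithmic de Rham complex of a normal crossing model. By Theorem~3 below, its direct image is the subalgebra $\Ot^\bu(A)\subset\Om^\bu(*A)$ generated by $\Om^\bu$ and the $\om_\al$ (see \cite{Du} for this algebra over $\C$). So the problem is to decide when
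$$\bigl(\Ot^\bu(A),\na_\la\bigr)\into\bigl(\Om^\bu(A),\na_\la\bigr)\leqno(2)$$
is a quasi-isomorphism. For $R=\C$ and $\la=0$ this is equivalent to the question about (1). We know of no earlier treatment in positive or mixed characteristic.

One has no a priori reason to expect a combinatorial answer. The Hilbert function of $\Om^j(A)$ is not determined by the lattice \cite{Zi1}, the formation of $\Om^j(A)$ need not commute with reduction modulo $p$ \cite{Zi2}, and in characteristic 11 even its freeness depends on the realization \cite{Ts}.

A subset $F\subset A$ is a {\it flat} if it contains every element of $A$ in its span. We regard it as an arrangement, with the residues $(\la_\al)_{\al\in F}$. A flat is {\it connected} if it is nonempty and is not the disjoint union of two nonempty subsets whose ranks add up to $\rk F$. (Connected flats correspond to dense edges.) Put
$$\la_F:=\textstyle\sum_{\al\in F}\la_\al,\qquad\nu(F):=|F|-\rk F.$$
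Following \cite{SaM}, \cite{BaSa}, we call (2) a {\it $\D$-quasi-isomorphism} if it becomes a quasi-isomorphism after induction to the Weyl algebra $\D$ over $R$, see 1.4 below. Our main result is the following.

\hd{Theorem 1.}{\it For any arrangement $A$ over $R$ and any $\la\in R^A$, the following conditions are equivalent\,$:$
\par\smallskip\noindent
{\rm(a)} The morphism $(2)$ is a $\D$-quasi-isomorphism.
\par\smallskip\noindent
{\rm(b)} The morphism $(2)$ is a quasi-isomorphism for every flat of $A$ $($including $A$ itself\,$)$.
\par\smallskip\noindent
{\rm(c)} For every connected flat $F$, the elements $\la_F-1,\ \la_F-2,\ \dots,\ \la_F-\nu(F)$ are units of $R$.}
\medskip

The theorem and its proof also answer the question about (1) in positive characteristic.

\hd{Corollary 1.}{\it Let $R$ be a field of characteristic $p>0$. Then $(1)$ is a quasi-isomorphism for every flat of $A$ if and only if $\la_F\notin{\mathbb F}_p$ for every connected flat $F$.}
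\medskip

In the rest of the introduction we take $\la=0$. Let $N(A)$ be the maximum of $\nu(F)$ over the connected flats, with $N(\emptyset)=0$. Since $\nu$ is monotone, the maximum is attained at an indecomposable factor of $A$. Let $b_i$ be the coefficient of $t^i$ in the Poincar\'e polynomial of the intersection lattice.

\hd{Theorem 2.}{\it For $\la=0$ the following conditions are equivalent\,$:$
\par\smallskip\noindent
{\rm(a)} The integer $N(A)!$ is a unit of $R$.
\par\smallskip\noindent
{\rm(b)} The morphism $(2)$ is a quasi-isomorphism.
\par\smallskip\noindent
{\rm(c)} The graded modules $H^j(\Om^\bu(A),d)$ vanish in negative degrees for all $j$.
\par\smallskip\noindent
When they hold, there are isomorphisms of graded $R$-modules}
$$H^j\bigl(\Om^\bu(A),d\bigr)\cong\textstyle\bigoplus_iH_{\rm dR}^{j-i}(\Aff_R^{n-i}/R)^{\oplus b_i}.\leqno(3)$$

For $R=\C$ we recover Bath's theorem, by a proof which uses no resolution of singularities and no topology. In characteristic $p$ we get the next statement, where $C$ is the usual Cartier operator on the complement of the arrangement.

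\hd{Corollary 2.}{\it Let $R$ be a perfect field of characteristic $p>0$. Then $C$ induces bijections
$$C:H^j\bigl(\Om^\bu(A),d\bigr)\longrightarrow\Ot^j(A)\qquad(j\in\Z)\leqno(4)$$
if and only if $p>N(A)$. In this case}
$$\sum_{j,e}\dim H^j\bigl(\Om^\bu(A),d\bigr)_e\,y^jt^e=\sum_ib_i\,y^i\Bigl(\frac{1+yt^p}{1-t^p}\Bigr)^{n-i}.\leqno(5)$$

Thus the bad primes are exactly those not exceeding $N(A)$, in every realization of the lattice. For the braid arrangement on $\ell$ strands they are the primes $p\le\binom{\ell-1}2$. We do not determine the whole cohomology at a bad prime.

Condition (a) of Theorem~1 allows us to globalize. The {\it wonderful model} of $A$ is obtained from $\Aff^n_R$ by blowing up the strict transforms of all the edges in order of increasing dimension, see \cite{DP}. Let $X$ be a smooth $R$-scheme with a divisor $D$ and a proper morphism $\pi:Y\to X$. We say that $(X,D,\pi)$ is {\it of arrangement type} if, \'etale locally on $X$, it is the pullback by an \'etale map to $\Aff_R^n$ of the divisor of an arrangement together with its wonderful model. Then $Y$ is smooth over $R$, and $E:=\pi^{-1}(D)_{\rm red}$ has relative normal crossings. Write $\Om_X^\bu(\log D)$ for Saito's forms relative to $R$.

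\hd{Theorem 3.}{\it Let $(X,D,\pi)$ be of arrangement type. Then $R^q\pi_*\Om_Y^j(\log E)=0$ for $q>0$, and $\pi_*\Om_Y^j(\log E)$ is given by $\Ot^j(A)$ on each local model $A$. If $N(A)!$ is a unit of $R$ for all the local models, then the inclusion
$$\pi_*\Om_Y^\bu(\log E)\into\Om_X^\bu(\log D)$$
is a quasi-isomorphism of complexes of \'etale sheaves.}

\hd{Corollary 3.}{\it Assume all the hypotheses of Theorem~$3$, and let $k$ be a perfect field of characteristic $p>0$.
\par\smallskip\noindent
{\rm(i)} If $R=W(k)$ and $X$ is proper, then ${\mathbb H}^j(X,\Om_X^\bu(\log D))$ is the log crystalline cohomology of $(Y_k,E_k)$ over $W(k)$, torsion included.
\par\smallskip\noindent
{\rm(ii)} If $R=k$, $\dim X<p$, and $(Y,E)$ lifts to $W_2(k)$, then the direct image of $\Om_X^\bu(\log D)$ by Frobenius is isomorphic in the derived category to the direct sum of its shifted cohomology sheaves.}
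\medskip

Some comments on the methods are in order. The proof of (c)\,$\Rightarrow$\,(a) in Theorem~1 needs two techniques from \cite{BaSa}. One is induction on strata for the induced complex of $\D$-modules. The other is the derivation of Bath's bound for the regularity of $\Om^j(A)$ from the approximation theorem of Derksen and Sidman \cite{DS}. Over $\C$ the induction is closed by Kashiwara's equivalence, which is false over $R$. We replace it by an argument on degrees (Proposition~1.4). For the converse we must produce cohomology classes for {\it every} $\la$ with a given sum, without knowing generators of $\Om^{n-1}(A)$. We obtain them for generic $\la$ from the Aomoto complex and contiguity, and then specialize (Proposition~2.2). Concerning the first assertion of Theorem~3, closely related vanishing theorems on wonderful varieties are known in all characteristics, see \cite{CL} and the work of Liu cited there.

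Section~1 contains the degree estimates and the formalism of induced complexes. Theorems~1 and 2 and their corollaries are proved in Section~2. Section~3 treats divisors of arrangement type and gives examples.

\sect{1. Preliminaries}
Here we bound the degrees of the local cohomology of the three complexes, and show how such bounds control the induced complexes of $\D$-modules. A lower index $e$ denotes the part of degree $e$, and $\mm:=(x_1,\dots,x_n)\subset S$.

\hd{1.1. Logarithmic forms.}
We call $A$ {\it essential} if it spans $S_1$. If $\al\in A$, the deletion $A':=A\setminus\{\al\}$ is an arrangement. So is the restriction $A''$ to $\{\al=0\}$, in which proportional forms are identified. In suitable coordinates, a flat $F$ is the product of an essential arrangement $F^\ess$ with an empty one, and $A$ is a product of connected essential arrangements with an empty one. These facts follow from the direct summand condition.

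The elements of $A$ are pairwise non-associate primes of $S$, and $f\,d\om=d(f\om)-\sum_\al\om_\al\wedge f\om$. Hence $\Om^j(A)$ is the kernel of the $S$-linear map
$$\phi:P^j:=f^{-1}\Om^j\to\textstyle\bigoplus_{\al\in A}\Om^{j+1}/\al\Om^{j+1},\qquad\om\mapsto(d\al\wedge f\om)_\al.\leqno(1.1.1)$$
In particular $\Om^0(A)=S$ and $\Om^n(A)=P^n$. Let $\iota$ be the contraction with $\sum_ix_i\dd_{x_i}$. From the two descriptions of $\Om^\bu(A)$ one checks that it is stable under $d$, $\iota$, and multiplication by $\Om^\bu$ and by the $\om_\al$. The same holds for $\Ot^\bu(A)$ and $\Om^\bu(*A)$. Cartan's formula and $\iota(\om_\al)=1$ give
$$\na_\la\,\iota+\iota\,\na_\la=e+\la_A\quad\text{on the part of degree }e.\leqno(1.1.2)$$
For $\al\in A$ the definitions also give
$$\al\,\Om^j(A)\subset\Om^j(A')\subset\Om^j(A),\qquad\al\,\Ot^j(A)\subset\Ot^j(A')\subset\Ot^j(A).\leqno(1.1.3)$$

\hd{Lemma 1.1.}{\it {\rm(i)} Each of the three complexes takes a product of arrangements to the tensor product over $R$.
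\par\smallskip\noindent
{\rm(ii)} We have $\Ot^j(A)_e=0$ for $e<0$. If $A$ is essential, then $\Om^j(A)_e=0$ for $e<-\nu(A)$.}

\pf All the modules in question are torsion-free, hence flat, over $R$. So (i) is clear for $\Om^\bu(*A)$ and $\Ot^\bu(A)$. The graded pieces of the target of (1.1.1) are free of finite rank, so $\Om^\bu(A)$ is a direct summand of $P^\bu$ as an $R$-module. For $A=A_1\times A_2$ we then get
$$\Om^\bu(A)=\bigl(\Om^\bu(A_1)\otimes P_2^\bu\bigr)\cap\bigl(P_1^\bu\otimes\Om^\bu(A_2)\bigr)=\Om^\bu(A_1)\otimes\Om^\bu(A_2).$$

The first assertion of (ii) is obvious. For the second, choose coordinates $x_1,\dots,x_n\in A$. If $0\ne\om\in\Om^j(A)_e$, its product with suitable $n-j$ of the forms $dx_i/x_i$ is a nonzero element of $(f^{-1}\Om^n)_e$. So $e\ge n-|A|$, as claimed.

\hd{Remark 1.1.} The constants $R$ form a direct summand of each of the three complexes when $\la=0$. By Lemma~1.1\,(i), the morphism (1) or (2) for $F^\ess$ is therefore a direct summand of the one for $F$, for any $\la$. If $\la=0$, the complex $\Om^\bu(A_1)$ is likewise a direct summand of $\Om^\bu(A_1\times A_2)$.

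\hd{1.2. Filtration by the number of poles.}
Order $A$ linearly, and let $\mathcal N$ be the set of independent subsets of $A$ containing no broken circuit. For $I\subset A$, let $\om_I$ be the ordered product of the $\om_\al$ $(\al\in I)$, and $Z_I\subset\Aff^n_R$ the subspace defined by $I$. We use the following standard facts, see \cite[Ch.\,2 and 3]{OT}. The set $\mathcal N$ has $b_i$ elements of size $i$, and $b_i(A)=b_i(A')+b_{i-1}(A'')$. By the Orlik--Solomon relations, any $\om_J$ is a $\Z$-linear combination of the $\om_I$ with $I\in\mathcal N$ and $|I|=|J|$.

Set $W_i:=\sum_{|J|\le i}\om_J\wedge\Om^\bu\subset\Ot^\bu(A)$. If $|I|=i$ and $\eta\in\Om^\bu$ restricts to zero on $Z_I$, then $\om_I\wedge\eta\in W_{i-1}$. So multiplication by the $\om_I$ defines surjections of graded $S$-modules
$$\textstyle\bigoplus_{I\in\mathcal N,\,|I|=i}\,\Om_{Z_I}^{j-i}\to{\rm Gr}^W_i\,\Ot^j(A).\leqno(1.2.1)$$
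The next lemma is in \cite{Du} for $R=\C$.

\hd{Lemma 1.2.}{\it The maps $(1.2.1)$ are bijective. If $R$ is a field and $\al\in A$, the residue along $\{\al=0\}$ gives exact sequences}
$$0\to\Ot^j(A')\to\Ot^j(A)\to\Ot^{j-1}(A'')\to0.\leqno(1.2.2)$$

\pf The source of (1.2.1) is torsion-free over $R$, so we may assume that $R$ is a field. Put
$$h(A):=\sum_{j,e}\dim\Ot^j(A)_e\,y^jt^e,\qquad h^0(A):=\sum_ib_i\,y^i\Bigl(\frac{1+yt}{1-t}\Bigr)^{n-i}.$$
Surjectivity of (1.2.1) gives $h(A)\le h^0(A)$ coefficientwise, and equality holds for $A=\emptyset$. The sequence (1.2.2) is a complex, injective on the left and surjective on the right. By induction on $|A|$ we get
$$h(A)\ge h(A')+y\,h(A'')=h^0(A')+y\,h^0(A'')=h^0(A).$$
Both inequalities are thus equalities, which proves both assertions.

\hd{Remark 1.2.} Choose linear projections ${\rm pr}_I:\Aff^n_R\to Z_I$. By Lemma~1.2, the maps $\eta\mapsto\om_I\wedge{\rm pr}_I^*\eta$ give an isomorphism of complexes of graded $R$-modules
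$$\textstyle\bigoplus_{I\in\mathcal N}\,(\Om^\bu_{Z_I},d)[-|I|]\cong(\Ot^\bu(A),d).\leqno(1.2.3)$$

\hd{1.3. Local cohomology.}
For a finitely generated graded module $M$ over a polynomial ring over a field, $\reg M\le r$ means that $H^q_\mm(M)_e=0$ whenever $e+q>r$. The following is a form of the approximation theorem of \cite{DS}. We include the proof to make clear that the characteristic plays no role.

\hd{Lemma 1.3.}{\it Let $R$ be an infinite field, and $M$ a finitely generated graded $S$-module generated in degrees $\le r$. Let $\al_1,\dots,\al_s$ span $S_1$. Assume there are graded surjections $M\to M_i$ with kernel killed by $\al_i$ and with $\reg M_i\le r-1$. Then $\reg M\le r$.}

\pf We use induction on $n$, the case $n=0$ being trivial. A general linear form $y$ has kernel of finite length on each of the modules $T=M,M_1,\dots,M_s$. This gives exact sequences
$$H^q_\mm(T)_{e-1}\xrightarrow{\ y\ }H^q_\mm(T)_e\to H^q_\mm(T/yT)_e\to H^{q+1}_\mm(T)_{e-1}.$$
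They show that $\reg M_i/yM_i\le r-1$, so $\reg M/yM\le r$ by induction. Hence $y$ maps $H^q_\mm(M)_{e-1}$ onto $H^q_\mm(M)_e$ if $e+q>r$. In this range $H^q_\mm(M_i)_{e-1}=0$. Multiplication by $\al_i$ on $M$ factors through $M_i$, so every $\al_i$ kills $H^q_\mm(M)_{e-1}$. Then so does $y$, and $H^q_\mm(M)_e=0$.

\hd{Proposition 1.3.}{\it Let $A$ be a nonempty essential arrangement over $R$. If $L$ is one of $\Ot^j(A)$, $\Om^j(A)$, $\Om^j(*A)$, then}
$$H^q_\mm(L)_e=0\qquad(q\in\Z,\ e\ge0).\leqno(1.3.1)$$

\pf For $\Om^j(*A)$ all the local cohomology vanishes, since $f\in\mm$ acts bijectively.

The local cohomology of $\Om_{Z_I}^{j-i}$ with $|I|=i$ lies in degrees $\le(j-i)-(n-i)$. So Lemma~1.2 gives (1.3.1) for $\Ot^j(A)$ with $j<n$. For any $\al\in A$ and any $n$-form $\om$ we have $\om=\om_\al\wedge\iota(\om)$. Hence $\Ot^n(A)$ is a graded direct summand of $\Ot^{n-1}(A)$, and the case $j=n$ follows.

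For $\Om^j(A)$ we adapt the proof of \cite[Cor.\,3.1]{BaSa}. The module $M^j(A):=P^j/\Om^j(A)$ is $R$-flat by (1.1.1). Let $k$ be any infinite field over $R$. We claim that, for every essential $A$,
$$\reg\bigl(M^j(A)\otimes_Rk\bigr)\le-1\quad\text{and}\quad\reg\bigl(\Om^j(A)\otimes_Rk\bigr)\le0.\leqno(1.3.2)$$
The two bounds are equivalent. Indeed, the sequence defining $M^j(A)$ stays exact after $\otimes_Rk$, the module $P^j$ is free with generators in degree $j-|A|\le j-n$, and $M^n(A)=0$.

We prove (1.3.2) by induction on $|A|$, starting with $A=\emptyset$, $n=0$. If some deletion of $A$ is not essential, then $A=A_1\times\{x_n\}$ in suitable coordinates. By Lemma~1.1\,(i),
$$\Om^j(A)\cong\bigl(\Om^j(A_1)\oplus\Om^{j-1}(A_1)\bigr)[x_n],$$
and the second bound follows from the one for $A_1$. Otherwise $A'=A\setminus\{\al\}$ is essential for each $\al\in A$. By (1.1.3), multiplication by $\al$ induces a surjection $M^j(A)\to M^j(A')(1)$ whose kernel is killed by $\al$. This remains true after $\otimes_Rk$, and the target then has regularity $\le-2$. Lemma~1.3 with $r=-1$ now gives the first bound for $j<n$. So (1.3.2) holds.

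Fix $e\ge0$. If $R$ is a field, (1.3.2) gives $H^q_\mm(M^j(A))_e=0$. If not, $H^q_\mm(M^j(A))_e$ is a finitely generated $R$-module. For any prime element $\varpi$, its reduction modulo $\varpi$ embeds in $H^q_\mm(M^j(A)/\varpi)_e$, which is zero by (1.3.2). So it vanishes in this case too. Since the local cohomology of $P^j$ lies in negative degrees, (1.3.1) follows for $\Om^j(A)$.

\hd{1.4. Induced complexes.}
Let $\D:=R\langle x_1,\dots,x_n,\dd_1,\dots,\dd_n\rangle$ be the Weyl algebra, without divided powers, graded by $\deg\dd_i=-1$. Let $(L^\bu,\na)$ be one of our three complexes, or a quotient of one by another. Its {\it induced complex} (see \cite{SaM}) is
$$L_\D^\bu:=L^\bu\otimes_S\D,\qquad\delta(\om\otimes T):=\na\om\otimes T+\textstyle\sum_i(dx_i\wedge\om)\otimes\dd_iT.\leqno(1.4.1)$$
By the Leibniz rule, this is a well-defined bounded complex of graded right $\D$-modules. Induction is exact, because $L^j_\D=L^j\otimes_RR[\dd_1,\dots,\dd_n]$. A {\it $\D$-quasi-isomorphism} is a morphism inducing a quasi-isomorphism of these complexes. Supports and local cohomology of induced complexes always refer to the {\it right} action of $S$, for which $\delta$ is linear.

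The Koszul complex of the right multiplications by the $\dd_i$ gives an exact sequence of complexes
$$0\to(L^\bu_\D)_{e+n}\to\cdots\to(L^\bu_\D)_{e+1}^{\oplus n}\to(L^\bu_\D)_e\to L^\bu_e\to0.\leqno(1.4.2)$$
In particular, a $\D$-quasi-isomorphism is a quasi-isomorphism. The following proposition is our substitute for Kashiwara's equivalence.

\hd{Proposition 1.4.}{\it Assume that the cohomology of $L^\bu_\D$ is supported on $V(\mm)$, and that every $L^j$ satisfies $(1.3.1)$.
\par\smallskip\noindent
{\rm(i)} The complex $L^\bu_e$ is acyclic for $e\ge0$.
\par\smallskip\noindent
{\rm(ii)} If $L^\bu_e$ is acyclic for all $e<0$, then $L^\bu_\D$ is acyclic.}

\pf The order filtration of $\D$ induces an exhaustive filtration of the right $S$-module $L^j_\D$. Its $s$-th graded piece ($s\ge0$) is a direct sum of copies of $L^j(s)$. Since local cohomology commutes with filtered unions, (1.3.1) implies
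$$H^q_\mm(L^j_\D)_e=0\qquad(e\ge0).$$
Consider the bounded double complex obtained by tensoring $L^\bu_\D$ with the extended \v Cech complex on $x_1,\dots,x_n$. Its total complex is acyclic in degrees $e\ge0$ by the above vanishing. It is also quasi-isomorphic to $L^\bu_\D$, by the hypothesis on the support. Hence $(L^\bu_\D)_e$ is acyclic for $e\ge0$, and (i) follows from (1.4.2).

If $(L^\bu_\D)_{e'}$ is acyclic for all $e'>e$, then $(L^\bu_\D)_e\to L^\bu_e$ is a quasi-isomorphism by (1.4.2). So (ii) follows by descending induction on $e$.

\hd{Remark 1.4.} The induced complex of a product of arrangements is the tensor product over $R$ of the induced complexes of the factors, by Lemma~1.1\,(i). These are bounded complexes of flat $R$-modules. So an inclusion between two of our three complexes is a $\D$-quasi-isomorphism for a product if it is one for each factor. For an empty arrangement the three complexes coincide.

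\hd{1.5. Passing to a flat.}
Let $Q^\bu(A)$ denote either $\Om^\bu(A)/\Ot^\bu(A)$ or $\Om^\bu(*A)/\Ot^\bu(A)$, the same choice being made for all flats.

\hd{Lemma 1.5.}{\it {\rm(i)} If $A$ is essential and $Q^\bu(F)_\D$ is acyclic for all flats $F\ne A$, then the cohomology of $Q^\bu(A)_\D$ is supported on $V(\mm)$.
\par\smallskip\noindent
{\rm(ii)} If $Q^\bu(A)_\D$ is acyclic, then so is $Q^\bu(F)_\D$ for every flat $F$.}

\pf For a flat $F$, put $g:=\prod_{\al\notin F}\al$. By (1.1.3) we have $Q^\bu(A)[1/g]=Q^\bu(F)[1/g]$ as modules. The two differentials differ by the closed form
$$\textstyle\sum_{\al\notin F}\la_\al\om_\al=\sum_i\eta_i\,dx_i\qquad(\eta_i\in S[1/g]).$$
The ring $\D[1/g]=S[1/g]\otimes_S\D=\D\otimes_SS[1/g]$ has an automorphism $\tau$ which fixes $S[1/g]$ and sends $\dd_i$ to $\dd_i+\eta_i$. By (1.4.1), $1\otimes\tau$ is an isomorphism of complexes of right $S$-modules
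$$Q^\bu(F)_\D[1/g]\cong Q^\bu(A)_\D[1/g].\leqno(1.5.1)$$
If $A$ is essential and $\mathfrak q\subset S$ is a prime not containing $\mm$, then $F:=A\cap\mathfrak q$ is a flat different from $A$, and $g\notin\mathfrak q$. This proves (i).

For (ii), choose coordinates $(y,z)$ such that the $y_i$ form a basis of the span of $F$. The induced complex of the de Rham complex of $R[z]$ is a Koszul resolution of $R[z]$, up to a shift. So a cohomology module of $Q^\bu(F)_\D$ has the form $T\otimes_RR[z]$, where $T$ is a cohomology module of $Q^\bu(F^\ess)_\D$, hence a graded $R[y]$-module.

Each linear factor of $g(0,z)$ is part of a coordinate system of $R[z]$, by the direct summand condition. Thus $g(0,z)$ acts injectively on $T\otimes_RR[z]$. Looking at the component of lowest degree in $T$, we see that $g$ acts injectively as well. But $(T\otimes_RR[z])[1/g]=0$ by (1.5.1). Hence $T=0$, which proves (ii).

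\hd{1.6. Aomoto complexes.}
Let $R=k$ be a field, and $A$ a nonempty essential arrangement. The complex $B^\bu(A):=\Ot^\bu(A)_0$ is the $k$-algebra generated by the $\om_\al$, and $\na_\mu$ acts on it as multiplication by $\sum_\al\mu_\al\om_\al$. We need the following case of a theorem of Yuzvinsky \cite{Yu}. ``Generic'' refers to the generic point, so scalars are extended to its residue field.

\hd{Lemma 1.6.}{\it If $A$ is connected and $\mu$ is generic in the hyperplane $\{\mu_A=0\}\subset\Aff^A_k$, then $H^n(B^\bu(A),\na_\mu)\ne0$.}

\pf We first show, without assuming connectedness, that $H^j(B^\bu(A),\na_\mu)=0$ for $j<n-1$. By semicontinuity it suffices to find one such $\mu$ over an extension of $k$. There is nothing to prove for $n=1$. For $|A|=n\ge2$ the complex is an exact Koszul complex if $\mu\ne0$. If $|A|>n$, choose $\al$ with $A'$ essential, and take $\mu$ generic subject to $\mu_A=\mu_\al=0$. The induced residues on $A'$ and $A''$ are generic with sum zero. The vanishing then follows from the degree $0$ part of (1.2.2), by induction on $|A|$.

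Put $\overline B{}^\bu:={\rm Ker}\,\iota\subset B^\bu(A)$. This is a subcomplex, since $\mu_A=0$. We have $\overline B{}^n=0$, and $B^\bu(A)=\overline B{}^\bu\oplus\om_\al\wedge\overline B{}^\bu$ for any $\al\in A$. So $\overline B{}^\bu$ has cohomology only for $j=n-1$, and
$$\dim H^n(B^\bu(A))=\dim H^{n-1}(\overline B{}^\bu)=\bigl|\textstyle\sum_i(-1)^i\,i\,b_i\bigr|.$$
The last number is Crapo's beta invariant, which is positive for a connected loopless matroid \cite{Cr}. The lemma follows.

\sect{2. Proof of the main theorems}
We first show that the condition on the residues is sufficient, and then construct the classes which make it necessary.

\hd{2.1. Sufficiency.}
The second part of the next proposition is needed in 2.2. Over $\C$ it is a variant of the theorem of Esnault, Schechtman and Viehweg \cite{ESV}, \cite{STV}.

\hd{Proposition 2.1.}{\it {\rm(i)} If condition {\rm(c)} of Theorem~$1$ holds, then $(2)$ is a $\D$-quasi-isomorphism.
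\par\smallskip\noindent
{\rm(ii)} If $\la_F-m$ is a unit for all connected flats $F$ and all integers $m\ge1$, then $\Ot^\bu(A)\into\Om^\bu(*A)$ is a $\D$-quasi-isomorphism.}

\pf In either case let $Q^\bu(A)$ be the quotient complex. We show that $Q^\bu(A)_\D$ is acyclic by induction on $|A|$. The hypotheses are inherited by flats. By Remark~1.4 we may assume that $A$ is connected and essential.

By the inductive hypothesis and Lemma~1.5\,(i), the cohomology of $Q^\bu(A)_\D$ is supported on $V(\mm)$. By Proposition~1.3 and the long exact sequence of local cohomology, each $Q^j(A)$ satisfies (1.3.1). In view of Proposition~1.4\,(ii), it remains to see that $Q^\bu(A)_{-m}$ is acyclic for $m\ge1$.

If $\la_A-m$ is a unit, this follows from (1.1.2). That covers case (ii), and case (i) for $m\le\nu(A)$. In case (i) with $m>\nu(A)$, the complex is zero by Lemma~1.1\,(ii). Proposition~2.1 is proved.

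\hd{2.2. Non-vanishing.}
The following holds with no assumption on the residues of the proper flats.

\hd{Proposition 2.2.}{\it Let $A$ be connected and essential, and let $m\le\nu(A)$ be an integer. If $\la_A-m$ is not a unit of $R$, then}
$$H^n\bigl(\Om^\bu(A),\na_\la\bigr)_{-m}\ne0.$$

\pf We have to show that the map
$$\na_\la:\Om^{n-1}(A)_{-m}\to\Om^n(A)_{-m}\leqno(2.2.1)$$
is not surjective. Let $k$ be the residue field at a maximal ideal containing $\la_A-m$, and $A_k$ the reduction of $A$, which is again connected. Reduction gives a morphism of complexes $\Om^\bu(A)\to\Om^\bu(A_k)$ which is surjective on $n$-forms. So we may assume that $R=k$ and $\la_A=m$.

The map (2.2.1) is now given by a finite matrix whose entries are polynomials in $\la$. If it is surjective at some point of the hyperplane $\{\la_A=m\}$, then it is surjective at the generic point. It is therefore enough to treat the generic point.

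Let $\mu$ be the generic point of $\{\mu_A=0\}$, and extend scalars to its residue field. For every nonempty flat $F\ne A$, the element $\mu_F$ is transcendental over $k$. So Proposition~2.1\,(ii) applies to all the flats $F\ne A$. By Lemma~1.5\,(i) and Proposition~1.3, we can apply Proposition~1.4\,(i) to $\Om^\bu(*A)/\Ot^\bu(A)$ with $e=0$. Together with Lemma~1.6, this gives
$$H^n\bigl(\Om^\bu(*A),\na_\mu\bigr)_0=H^n\bigl(B^\bu(A),\na_\mu\bigr)\ne0.\leqno(2.2.2)$$

For $a\in\Z^A$, write $f^a:=\prod_\al\al^{a_\al}$ and $|a|:=\sum_\al a_\al$. Put $dx:=dx_1\wedge\dots\wedge dx_n$. As $A$ is essential, $\Om^n(*A)_0$ is spanned by the forms $f^adx$ with $|a|=-n$. By (2.2.2), one of them is not $\na_\mu$-exact. Fix such an $a$. Since $-n-m\ge-|A|$, there is $c\in\Z^A$ with $c_\al\ge-1$ for all $\al$ and $|c|=-n-m$. Then
$$f^cdx\in\Om^n(A)_{-m}.$$
Set $\mu':=\mu+a-c$. We have the contiguity relation
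$$\na_{\mu'}(f^{c-a}\om)=f^{c-a}\,\na_\mu\om\qquad(\om\in\Om^\bu(*A)).$$
So $f^cdx$ is not $\na_{\mu'}$-exact in $\Om^\bu(*A)$, and hence not in $\Om^\bu(A)$. Finally, $\mu'$ is the generic point of $\{\la_A=m\}$, because it is the translate of $\mu$ by an integer vector of sum $m$. This proves Proposition~2.2.

\hd{2.3. Proof of Theorem 1.}
The implication (c)\,$\Rightarrow$\,(a) is Proposition~2.1\,(i), and (a)\,$\Rightarrow$\,(b) follows from Lemma~1.5\,(ii) and (1.4.2).

Assume (b). Let $F$ be a connected flat, and let $1\le m\le\nu(F)$. By Remark~1.1, (2) is a quasi-isomorphism for $F^\ess$. Its source vanishes in degree $-m$, so its target is acyclic in that degree. By Proposition~2.2, $\la_F-m$ must be a unit. Thus (c) holds, and Theorem~1 is proved.

\hd{2.4. Proof of Corollary 1.}
If $\la_F\notin{\mathbb F}_p$ for all connected flats $F$, both parts of Proposition~2.1 apply to every flat. Hence (1) is a quasi-isomorphism for every flat.

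Conversely, let $F$ be connected with $\la_F\in{\mathbb F}_p$, and choose an integer $m\le0$ representing $\la_F$. Suppose that (1) is a quasi-isomorphism for $F$, and hence for $F^\ess$. By Proposition~2.2, the complex $\Om^\bu(*F^\ess)$ then has nonzero cohomology in degree $-m$. Multiplication by $\al^{-p}$ with $\al\in F$ is an automorphism of this complex of degree $-p$. So there is cohomology in arbitrarily negative degrees, contradicting Lemma~1.1\,(ii).

\hd{2.5. Proofs of Theorem 2 and Corollary 2.}
For $\la=0$, condition (c) of Theorem~1 says that $N(A)!$ is a unit. This gives (a)\,$\Rightarrow$\,(b) in Theorem~2. The implication (b)\,$\Rightarrow$\,(c) follows from Lemma~1.1\,(ii).

If (a) fails, there are a connected essential factor $A_1$ of $A$ and an integer $m\in[1,\nu(A_1)]$ which is not a unit. By Proposition~2.2, $\Om^\bu(A_1)$ has cohomology in degree $-m$. By Remark~1.1, so does $\Om^\bu(A)$, and (c) fails. The formula (3) follows from (b) and (1.2.3). This proves Theorem~2.

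Now let $R$ be a perfect field of characteristic $p$. On a smooth affine variety, the Cartier operator is a $p^{-1}$-linear bijection from $H^j_{\rm dR}$ onto the $j$-forms. It is multiplicative, commutes with pullback, and fixes $du/u$ for a unit $u$, see \cite[Thm.\,7.2]{Kz}. In our situation it divides degrees by $p$. For a closed form $\eta$ on $Z_I$ we get
$$C(\om_I\wedge{\rm pr}_I^*\eta)=\om_I\wedge{\rm pr}_I^*C(\eta).$$
By (1.2.3), $C$ therefore maps $H^j(\Ot^\bu(A),d)$ bijectively onto $\Ot^j(A)$, whatever $p$ is. If $p>N(A)$, Theorem~2 now gives (4), and (5) follows from the equality $h(A)=h^0(A)$ in the proof of Lemma~1.2.

Conversely, assume that (4) is bijective. By (1.1.2), a nonzero homogeneous class of negative degree would have degree $-sp$ with $s\ge1$. Its image would lie in $\Ot^j(A)_{-s}=0$, which is impossible. So condition (c) of Theorem~2 holds, and $p>N(A)$. Corollary~2 is proved.

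\sect{3. Divisors of arrangement type}
In this last section we identify $\Ot^\bu(A)$ with a direct image, and transfer the comparison to smooth schemes.

\hd{3.1. Wonderful models.}
Let $\pi:Y\to X=\Aff^n_R$ be the wonderful model of $A$, with boundary divisor $E$. The forms $\pi^*\om_\al$ have logarithmic poles along $E$. So there is a natural morphism
$$\Ot^j(A)\to{\mathbf R}\Gamma\bigl(Y,\Om^j_Y(\log E)\bigr).\leqno(3.1.1)$$

\hd{Proposition 3.1.}{\it The morphism $(3.1.1)$ is a quasi-isomorphism.}

\pf We use induction on $|A|$. Taking the product with an empty arrangement multiplies $Y$ by an affine space, and both sides of (3.1.1) obey the K\"unneth formula for this operation. So we may assume that $A$ is essential and nonempty.

For a flat $F\ne A$ and $g$ as in 1.5, the models of $A$ and $F$ agree over $\{g\ne0\}$, and so do $\Ot^j(A)$ and $\Ot^j(F)$. These open sets cover $X^*:=X\setminus V(\mm)$. By induction we get, with $Y^*:=\pi^{-1}(X^*)$,
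$${\mathbf R}\Gamma\bigl(X^*,\Ot^j(A)\bigr)\cong{\mathbf R}\Gamma\bigl(Y^*,\Om^j_Y(\log E)\bigr).\leqno(3.1.2)$$
By Proposition~1.3 and Lemma~1.1\,(ii), the part of degree $\ge0$ of the left-hand side is $\Ot^j(A)$.

The first blow-up has center $V(\mm)$, and the later centers are pulled back from the exceptional divisor. So $Y$ is the total space of the line bundle ${\mathcal O}_W(-1)$ on an iterated blow-up $W$ of ${\mathbb P}_R^{n-1}$, and $Y^*$ is the complement of the zero section. The divisor $E$ is the union of the zero section and the preimage of a normal crossing divisor of $W$.

Locally, $\Om^1_Y(\log E)$ has a basis consisting of logarithmic forms on $W$ and $du/u$, where $u$ is a fiber coordinate. These forms have degree $0$. Hence $\Om^j_Y(\log E)$ is the pullback of a vector bundle $\mathcal G$ on $W$, placed in degree $0$, and
$${\mathbf R}\Gamma\bigl(Y,\Om^j_Y(\log E)\bigr)=\textstyle\bigoplus_{e\ge0}{\mathbf R}\Gamma(W,\mathcal G(e)).$$
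The same formula holds for $Y^*$ with the sum over all $e\in\Z$. Thus the target of (3.1.1) is the part of degree $\ge0$ of the right-hand side of (3.1.2), and the proposition follows.

\hd{3.2. Proofs of Theorem 3 and Corollary 3.}
The assertions of Theorem~3 are \'etale local. The first one follows from Proposition~3.1 and flat base change. The sheaf $\Om_X^j(\log D)$ also commutes with \'etale base change, since multiplication by $f$ identifies it with the kernel of $df\wedge:\Om_X^j\to\Om_X^{j+1}/f\Om_X^{j+1}$.

Put $Q^\bu:=\Om^\bu(A)/\Ot^\bu(A)$ for a local model $A$. It remains to show that $Q^\bu\otimes_SS'$ is acyclic for any \'etale $S$-algebra $S'$. Such an algebra is a left $\D$-module, and $Q^\bu\otimes_SS'=Q^\bu_\D\otimes_\D S'$ as complexes. Moreover
$${\rm Tor}_i^\D(Q^j_\D,S')={\rm Tor}_i^S(Q^j,S')=0\qquad(i>0).$$
The bounded complex $Q^\bu_\D$ is acyclic by Theorem~1, so it remains acyclic after $\otimes_\D S'$. This proves Theorem~3.

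The complexes in Theorem~3 have coherent terms, so their \'etale and Zariski hypercohomology agree. We get
$${\mathbb H}^j\bigl(X,\Om_X^\bu(\log D)\bigr)\cong{\mathbb H}^j\bigl(Y,\Om_Y^\bu(\log E)\bigr).$$
For a smooth proper scheme over $W(k)$ with a relative normal crossing divisor, the right-hand side is the log crystalline cohomology of the special fiber, by \cite[Thm.\,6.4]{Kt} and passage to the limit. This is Corollary~3\,(i).

Under the hypotheses of (ii), the direct image of $\Om_Y^\bu(\log E)$ by the absolute Frobenius is isomorphic to $\bigoplus_j\Om_Y^j(\log E)[-j]$ in the derived category, see \cite[4.2]{DI}. Apply ${\mathbf R}\pi_*$, which commutes with the direct image by Frobenius. Theorem~3 then gives (ii), since a morphism of complexes of coherent sheaves is a quasi-isomorphism if it is one \'etale locally.

\hd{3.3. Examples.}
We end with two cases in which the threshold is explicit.

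\hd{Example 3.3a.} Let $n=2$, $\ell:=|A|\ge3$, and $1\le m\le\ell-2$. The module $\Om^2(A)_{-m}$ is free of rank $\ell-1-m$. Since $S_{-m}=0$, the map $\iota$ identifies it with $\Om^1(A)_{-m}$. By (1.1.2),
$$H^2\bigl(\Om^\bu(A),\na_\la\bigr)_{-m}\cong\bigl(R/(\la_A-m)\bigr)^{\oplus(\ell-1-m)}.$$
So each of the $\nu(A)=\ell-2$ conditions in Theorem~1 is directly visible here.

\hd{Example 3.3b.} The arrangement of a finite simple graph is an arrangement over $\Z$, by total unimodularity. Here $N(A)$ is the largest first Betti number of a block of the graph. For the complete graph on $\ell$ vertices it is $\binom{\ell-1}2$.

Let $\Sigma$ be a smooth proper curve over $W(k)$, and $D$ the union of the diagonals in $X=\Sigma^\ell$. Let $\pi$ be the successive blow-up of all their intersections. This triple is of arrangement type, and its local models are products of braid arrangements on at most $\ell$ strands. So for $p>\binom{\ell-1}2$, Saito's forms on $\Sigma^\ell$ itself compute the integral log crystalline cohomology of the compactified configuration space $(Y_k,E_k)$.

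\begin{thebibliography}{BaSa}
\bibitem[Ba]{Ba} Bath, D., Hyperplane arrangements satisfy (un)twisted logarithmic comparison theorems, applications to $\mathcal D_X$-modules, Forum Math. Pi 12 (2024).
\bibitem[BaSa]{BaSa} Bath, D. and Saito, M., Twisted logarithmic complexes of positively weighted homogeneous divisors, arXiv preprint (2022).
\bibitem[CNM]{CNM} Castro-Jim\'enez, F.J., Narv\'aez-Macarro, L. and Mond, D., Cohomology of the complement of a free divisor, Trans. Amer. Math. Soc. 348 (1996), 3037--3049.
\bibitem[Cr]{Cr} Crapo, H., A higher invariant for matroids, J. Combin. Theory 2 (1967), 406--417.
\bibitem[CL]{CL} Crowley, C. and Larson, M., Cohomological aspects of power ideals, arXiv:2604.06601.
\bibitem[DP]{DP} De Concini, C. and Procesi, C., Wonderful models of subspace arrangements, Selecta Math. 1 (1995), 459--494.
\bibitem[DI]{DI} Deligne, P. and Illusie, L., Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham, Invent. Math. 89 (1987), 247--270.
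\bibitem[DS]{DS} Derksen, H. and Sidman, J., Castelnuovo--Mumford regularity by approximation, Adv. Math. 188 (2004), 104--123.
\bibitem[Du]{Du} Dupont, C., The Orlik--Solomon model for hypersurface arrangements, Ann. Inst. Fourier 65 (2015), 2507--2545.
\bibitem[ESV]{ESV} Esnault, H., Schechtman, V. and Viehweg, E., Cohomology of local systems on the complement of hyperplanes, Invent. Math. 109 (1992), 557--561.
\bibitem[Kt]{Kt} Kato, K., Logarithmic structures of Fontaine--Illusie, in Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press, 1989, 191--224.
\bibitem[Kz]{Kz} Katz, N., Nilpotent connections and the monodromy theorem: applications of a result of Turrittin, Publ. Math. IH\'ES 39 (1970), 175--232.
\bibitem[OT]{OT} Orlik, P. and Terao, H., Arrangements of Hyperplanes, Springer, 1992.
\bibitem[SaK]{SaK} Saito, K., Theory of logarithmic differential forms and logarithmic vector fields, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.
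\bibitem[SaM]{SaM} Saito, M., Induced $\mathcal D$-modules and differential complexes, Bull. Soc. Math. France 117 (1989), 361--387.
\bibitem[STV]{STV} Schechtman, V., Terao, H. and Varchenko, A., Local systems over complements of hyperplanes and the Kac--Kazhdan conditions for singular vectors, J. Pure Appl. Algebra 100 (1995), 93--102.
\bibitem[Te]{Te} Terao, H., Forms with logarithmic pole and the filtration by the order of the pole, in Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 673--685.
\bibitem[Ts]{Ts} Tsujie, S., A counterexample to Terao's conjecture for free hyperplane arrangements over ${\mathbb F}_{121}$, arXiv:2611.35004.
\bibitem[WY]{WY} Wiens, J. and Yuzvinsky, S., De Rham cohomology of logarithmic forms on arrangements of hyperplanes, Trans. Amer. Math. Soc. 349 (1997), 1653--1662.
\bibitem[Yu]{Yu} Yuzvinsky, S., Cohomology of the Brieskorn--Orlik--Solomon algebras, Comm. Algebra 23 (1995), 5339--5354.
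\bibitem[Zi1]{Zi1} Ziegler, G.M., Combinatorial construction of logarithmic differential forms, Adv. Math. 76 (1989), 116--154.
\bibitem[Zi2]{Zi2} Ziegler, G.M., Matroid representations and free arrangements, Trans. Amer. Math. Soc. 320 (1990), 525--541.
\end{thebibliography}
\end{document}
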